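\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Matching decay estimates at zero energy]
{Matching decay estimates for zero-energy states of non-local Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

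\begin{abstract}
We sharpen the estimates of Kaleta and L\H orinczi on the decay of zero-energy eigenfunctions and
resonances of $-L+V$. For L\'evy generators with a doubling jump density $\nu$ and potentials dominating
the kinetic term we prove matching bounds, and under mild regularity we identify the exponential
correction to $\nu/V$. For the fractional Laplacian we treat all potentials above the Hardy threshold,
of either sign and without smoothness or symmetry. A rate obtained by freezing the potential on spheres
bounds every zero-energy eigenfunction. A sum rule shows that positive solutions attain this rate if and
only if an oscillation energy of the potential is finite.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The decay of an eigenfunction of a Schr\"odinger operator is usually derived from a gap between the
eigenvalue and the essential spectrum. Consider $H=-L+V$, where $L$ generates a L\'evy process with a
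heavy-tailed jump density $\nu$ and $V$ tends to zero. Here a gap leads to ground states comparable with
$\nu$ \cite{CMS,KL17}. At zero energy there is no gap. The decay is then decided by a competition between
$V(x)$ and the kinetic energy $\Psi(1/|x|)$ at distance $|x|$, where $\Psi$ is the radial majorant of the
symbol of $-L$. For the fractional Laplacian, $\Psi(1/|x|)=|x|^{-\alpha}$.

Kaleta and L\H orinczi \cite{KL20} studied this problem for doubling jump densities. For a positive
solution of $H\varphi=0$, and $V$ comparable at infinity with a positive radial decreasing function, they
found three regimes (their Theorems 4.1 and 4.3; we use the numbering of the arXiv version). If
$\Psi(1/|x|)/V(x)\to0$, then, under a side condition for the upper bound,
\begin{equation}\label{eq:KL}
\frac{\nu(x)}{V(x)}\,e^{c_1h_V(|x|)}\lesssim\varphi(x)\lesssim\frac{\nu(x)}{V(x)}\,e^{c_2h_V(|x|)},
\qquad h_V(r)=\int_{R<|z|<r}\frac{\nu(z)}{V(z)}\,dz .
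\end{equation}
The bounds match in the first regime, where $h_V$ is bounded. In the second, $h_V$ is unbounded and the
gap between $c_1$ and $c_2$ is left open. In the third, $V\lesssim\Psi(1/|x|)$, and the upper bound
essentially reflects only the hypothesis $\varphi\in L^p$. For negative potentials and for antisymmetric
solutions they obtained upper bounds only.

Sharp results are known for potentials of power type. For the pure Hardy potential they follow from the
heat kernel estimates in \cite{BGJP,JW,CKSV}. Fall and Felli \cite{FF14,FF15} found the asymptotics at a
singular point for homogeneous potentials with a smooth lower order perturbation, and the Kelvin
transform carries these to infinity. Barriers for power potentials appear in \cite{DPY}, and
supercritical singularities at the origin are treated in \cite{ChS}. The inverse problem of describing
$V$ from a given zero-energy eigenfunction is the subject of \cite{AL}.

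Our first results concern general $L$. We use the mean lifetime $\Lambda(x)$ in $B(x,|x|/2)$ of the
process killed at rate $V^+$, which was proposed in \cite{KL20} as the quantity governing the decay. If
$V\ge0$ and $\Lambda(x)\Psi(1/|x|)$ is small at infinity, Theorem \ref{thm:fact} gives
$\varphi(x)\asymp\Lambda(x)\nu(x)\int_{|z|<|x|}\varphi$. It needs no regularity of $V$, nor the
assumptions of \cite{KL20} on transition densities and Green functions. Theorem \ref{thm:exact} shows
that for slowly oscillating $V$ both constants in \eqref{eq:KL} can be replaced by $1+o(1)$. For smooth
data and $\Psi/V\in L^2(dr/r)$ it gives $\varphi\sim c\,(\nu/V)e^{h_V}$. The square integrability cannot
be dropped (Example \ref{ex:half}). Theorem \ref{thm:odd} gives the optimal gain $1/|x|$ for
antisymmetric solutions.

It is natural to ask for one formula covering all three regimes and both signs of $V$. For
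$L=-(-\Delta)^{\alpha/2}$ and $\liminf|x|^\alpha V(x)>-\kappa_*$, where $\kappa_*$ is the Hardy constant,
we identify this formula and determine exactly when it holds. Freeze $|x|^\alpha V(x)$ on the sphere
$|x|=e^t$. The resulting homogeneous potential has a positive solution of degree
$-\frac{d-\alpha}2-\gamma(t)$, and for radial $V$ the number $\gamma(t)$ solves an explicit equation in
Gamma functions. Theorem \ref{thm:upper} bounds every zero-energy eigenfunction, of any sign, by a
multiple of
$$
\Phi_-(x)=\Lambda(x)\,|x|^{-\frac{d+\alpha}2}\exp\Big(-\int_{t_0}^{\log|x|}\gamma(t)\,dt\Big).
$$
Our main result, Theorem \ref{thm:main}, states that positive solutions of minimal growth satisfy
\begin{equation}\label{eq:intro}
\Phi_-(x)\,e^{-C\cE(\log|x|)}\lesssim\varphi(x)\lesssim\Phi_-(x)\,e^{-c\,\cE(\log|x|)},
\end{equation}
where $\cE$ is an oscillation energy depending on $V$ alone. All other positive solutions obey the same
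estimate with the signs in the exponentials reversed. Thus $\varphi\asymp\Phi_-$ \emph{if and only if}
$\cE$ is bounded. For bounded radial $q_t=e^{\alpha t}V(e^t)$ this condition reads
$\iint_{|t-\tau|<1}|q_t-q_\tau|^2\,dt\,d\tau<\infty$. Theorem \ref{thm:lift} gives the corresponding
two-sided bounds for antisymmetric solutions. We do not treat the Hardy threshold itself. For other
operators $L$ we cover the third regime only when $V/\Psi$ is large.

Several ideas come from earlier work. Our self-improving argument develops that of \cite{KL20}, and local
factorizations through a mean lifetime go back to \cite{KK,BKK}. We use the extension of Caffarelli and
Silvestre \cite{CS} and the angular eigenvalue problem of \cite{FF14,FF15}. The upper bound adapts
Carleman's differential inequality \cite{Ca}, see also \cite{ACF}. The models for \eqref{eq:intro} are
the distortion inequalities of Ahlfors and Warschawski \cite{Ah,W}, the $L^2$ theorem of Hartman and
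Wintner \cite{HW}, and spectral sum rules \cite{KS}.

Section 2 introduces the operators and the notion of solution. Section 3 contains the self-improving
estimate and the sum rule. Dominant potentials are treated in Section 4, and the fractional Laplacian in
Section 5. Section 6 is devoted to examples and to the mechanisms behind the estimates.

\section{Non-local Schr\"odinger operators and zero-energy solutions}

\subsection{Kinetic terms and related random processes}
We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The constants $c,C$, and those
implied in the lemmas, depend only on $d$, $L$ and the number $\eta$ in (A3) below, unless stated
otherwise. In the theorems and their proofs the implied constants may also depend on $\varphi$ and $V$.
The meaning of ``large $|x|$'' may always depend on $\varphi$ and $V$.

Let $L$ generate a symmetric L\'evy process $(X_t)_{t\ge0}$ in $\R^d$, $d\ge1$, with exponent
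$\psi(\xi)=A\xi\cdot\xi+\int(1-\cos\xi\cdot z)\nu(z)dz$. We assume throughout:
\begin{itemize}
\item[\textbf{(A1)}] $\nu(x)\asymp g(|x|)$ for a non-increasing $g>0$ with $g(r)\lesssim g(2r)$, $r\ge1$.
\end{itemize}
Let $\Psi(r)=\sup_{|\xi|\le r}\psi(\xi)$, and let $\tau_D$ be the first exit time from $D$. By
\cite{Pr,Sch},
$$
\Psi(1/r)\asymp\frac{\|A\|}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(z)dz,\qquad
\ex^0\tau_{B(0,r)}\lesssim\frac1{\Psi(1/r)} .
$$
Hence $\Psi(1/r)\asymp\Psi(1/(2r))$ and
\begin{equation}\label{eq:Lf}
\|Lf\|_\infty\lesssim\Psi(1/r)\big(\|f\|_\infty+r^2\|\nabla^2f\|_\infty\big),\qquad f\in C_{\rm b}^2 .
\end{equation}
With $\bar g(r)=\int_{|z|>r}g(|z|)dz$ we also have, for $1\le r\le\rho$,
\begin{equation}\label{eq:g}
r^dg(r)\lesssim\bar g(r)\lesssim\Psi(1/r),\qquad\frac{g(\rho)}{\bar g(\rho)}\lesssim\frac{g(r)}{\bar g(r)} .
\end{equation}
The last bound follows from $\bar g(r)\le\bar g(\rho)+C\rho^dg(r)\lesssim\bar g(\rho)g(r)/g(\rho)$.

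\subsection{Solutions at infinity and global lifetimes}
Fix $r_0\ge1$, put $\Omega=\{|x|>r_0\}$, and let $V=V^+-V^-$ be Borel and locally bounded in $\Omega$.

\begin{definition}
A \emph{solution} is a Borel function $\varphi:\R^d\to\R$, locally bounded in $\Omega$, such that
$0<\int g(1\vee|z|)|\varphi(z)|dz<\infty$ and, for every ball $B$ with $\overline B\subset\Omega$,
\begin{equation}\label{eq:sol}
\varphi(x)=\ex^x\varphi(X_{\tau_B})-\ex^x\int_0^{\tau_B}(V\varphi)(X_t)\,dt,\qquad x\in B .
\end{equation}
It is \emph{positive} if $\varphi\ge0$ on $\R^d$.
\end{definition}

The eigenfunctions and resonances of \cite{KL20} are bounded and invariant under the Feynman--Kac
semigroup. By optional stopping they are solutions in this sense.

Put $e_+(t)=\exp(-\int_0^tV^+(X_s)ds)$. For $r=|x|>2r_0$ and $0<\delta\le\frac12$ define
$$
G^\delta_xf=\ex^x\int_0^{\tau_{B(x,\delta r)}}e_+(t)f(X_t)\,dt,\qquad G_x=G_x^{1/2},\qquad\Lambda(x)=G_x1 .
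$$
Let $B_x=B(x,r/2)$ and $\Lambda^*(x)=\sup_{\xi\in B_x}\ex^\xi\int_0^{\tau_{B_x}}e_+(t)dt$. Note that
$\Lambda^*(x)\lesssim1/\Psi(1/r)$.

\begin{lemma}\label{lem:life}
With $\tau=\tau_{B(x,\delta r)}$ we have
\begin{gather}
\ex^xe_+(\tau)\lesssim\delta^{-2}\Psi(1/r)\,G_x^\delta1,\label{eq:exit}\\
G_x^\delta1\le\Lambda(x)\le\big(1+C\delta^{-2}\Psi(1/r)\Lambda^*(x)\big)G_x^\delta1,\label{eq:small}\\
\big(\sup\nolimits_{B_x}V^++\Psi(1/r)\big)^{-1}\lesssim\Lambda(x)\lesssim
\big(\inf\nolimits_{B_x}V^++\Psi(1/r)\big)^{-1}.\label{eq:Lambda}
\end{gather}
\end{lemma}

\begin{proof}
Take a smooth $0\le f\le1$ with $f(x)=0$, $f=1$ off $B(x,\delta r)$ and
$|\nabla^2f|\lesssim(\delta r)^{-2}$. Dynkin's formula gives $\ex^xe_+(\tau)=G_x^\delta[Lf-V^+f]$, so
\eqref{eq:Lf} implies \eqref{eq:exit}. The strong Markov property at $\tau$ then gives \eqref{eq:small}.
The upper bound in \eqref{eq:Lambda} is immediate. The lower one follows from \eqref{eq:exit} and the
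identity $1=\ex^xe_+(\tau)+G_x^\delta V^+$.
\end{proof}

Let $\cA_r=\{r/4<|z|<2r\}$ and $\varphi_r=\varphi\1_{\cA_r^c}$. By (A1),
\begin{equation}\label{eq:far}
\nu(\xi-z)\asymp g(r\vee|z|),\qquad\xi\in B_x,\ z\notin\cA_r,\ r=|x|>4r_0,
\end{equation}
and the lower bound holds for all $z$.

\begin{lemma}\label{lem:dec}
If $\varphi$ is a solution and $r=|x|>4r_0$, then
\begin{equation}\label{eq:dec}
\big|\varphi(x)-G_x[\nu*\varphi_r]\big|\lesssim
\Lambda(x)\big(\Psi(1/r)+\sup\nolimits_{\cA_r}V^-\big)\sup\nolimits_{\cA_r}|\varphi| .
\end{equation}
If $\varphi$ is positive, then, uniformly in $\delta$,
\begin{equation}\label{eq:low}
\varphi(x)\gtrsim G_x^\delta1\int_{|z-x|>\delta r}g(r\vee|z|)\varphi(z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sol}, $\varphi(X_{t\wedge\tau})-\int_0^{t\wedge\tau}(V\varphi)(X_s)ds$ is a uniformly
integrable martingale. Integrating $e_+$ against it we get
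$\varphi(x)=\ex^x[e_+(\tau)\varphi(X_\tau)]+G^\delta_x[V^-\varphi]$. By the L\'evy system formula, a jump
at time $\tau$ into a set $E\subset B(x,\delta r)^c$ contributes $G_x^\delta[\nu*(\varphi\1_E)]$ to the
expectation. This gives \eqref{eq:low}. For \eqref{eq:dec} take $\delta=\frac12$ and $E=\cA_r^c$, which
can be reached only by a jump, and bound the rest by \eqref{eq:exit}.
\end{proof}

\subsection{The fractional Laplacian and its extension}\label{sec:ext}
Let $L=-(-\Delta)^{\alpha/2}$, $0<\alpha<2$, and take $g(r)=r^{-d-\alpha}$. Then \eqref{eq:sol} is
equivalent to the distributional equation $(-\Delta)^{\alpha/2}\varphi+V\varphi=0$ in $\Omega$, and
distributional solutions are locally H\"older continuous there of any order below $\alpha\wedge1$
\cite{BB,Si}. For $Z=(x,y)\in\R^d\times(0,\infty)$ let
$$
U(Z)=p_\alpha\int\frac{y^\alpha\varphi(z)\,dz}{(y^2+|x-z|^2)^{(d+\alpha)/2}},
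$$
where $p_\alpha$ makes the kernel a probability density. Then ${\rm div}(y^{1-\alpha}\nabla U)=0$, the
function $U$ is continuous and of locally finite energy up to $\Omega\times\{0\}$, and
\begin{equation}\label{eq:weak}
\int y^{1-\alpha}\nabla U\cdot\nabla\Xi\,dZ+c_\alpha\int V\varphi\,\Xi(\cdot,0)\,dx=0,
\qquad c_\alpha=\frac{2^{1-\alpha}\Gamma(1-\alpha/2)}{\Gamma(\alpha/2)},
\end{equation}
for test functions $\Xi$ supported in $\{|Z|>r_0\}$. To see this, apply \cite{CS} to
$\chi\varphi\in H^{\alpha/2}$, with a cut-off $\chi\in C_{\rm c}^\infty(\Omega)$. Above the interior of
$\{\chi=1\}$, the extension of $(1-\chi)\varphi$ is $y^\alpha$ times a smooth function of $(x,y^2)$.

We also use local boundedness \cite[Sect.~2.2]{JLX}: a weak subsolution $W\ge0$ in $B(0,1)\times(0,1)$
with $-\lim_{y\to0}y^{1-\alpha}\partial_yW\le CW$ is bounded in $B(0,\frac12)\times(0,\frac12)$ by a
multiple of $\int y^{1-\alpha}W$. For $d=1$ this follows by adding a dummy variable.

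Put
$$
\mu=\frac{d-\alpha}2,\qquad\bar\gamma=\frac{d+\alpha}2 .
$$
On the upper half-sphere $\Sph^d_+$ let $d\sigma=\omega_{d+1}^{1-\alpha}d\omega$, $\cH=L^2(\sigma)$ and
$\cV=H^1(\sigma)$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $\cH$. For a bounded function
$q$ on the equator $\Sph^{d-1}$ define the quadratic form
$$
Q_q[v]=\|\nabla v\|^2+\mu^2\|v\|^2+c_\alpha\int_{\Sph^{d-1}}qv^2,\qquad v\in\cV .
$$
It has discrete spectrum and a simple positive ground state, see \cite[Sect.~2]{FF15}. Let
$$
w(t,\omega)=e^{\mu t}U(e^t\omega),\qquad q_t(\theta)=e^{\alpha t}V(e^t\theta),\qquad Q_t=Q_{q_t}.
$$
For $t>\log r_0$ we have $w\in H^1_{\rm loc}(\cH)\cap L^2_{\rm loc}(\cV)$, and \eqref{eq:weak} becomes
$\int(\la w',v'\ra+Q_t(w,v))dt=0$ for all compactly supported $v$ of this class. Hence for every $m$ of
this class $\la w',m\ra$ is absolutely continuous, and
\begin{equation}\label{eq:ode}
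\la w',m\ra'=\la w',m'\ra+Q_t(w,m).
\end{equation}

For $0\le\gamma<\bar\gamma$, the function $|x|^{-\mu-\gamma}$ is a solution for
$V=F(\gamma)|x|^{-\alpha}$, where
\begin{equation}\label{eq:F}
F(\gamma)=-2^\alpha\,\frac{\Gamma(\frac{\bar\gamma+\gamma}2)\,\Gamma(\frac{\bar\gamma-\gamma}2)}
{\Gamma(\frac{\mu+\gamma}2)\,\Gamma(\frac{\mu-\gamma}2)} .
\end{equation}
For this solution $w=e^{-\gamma t}Y(\omega)$ with $Y>0$, so the lowest eigenvalue of $Q_{F(\gamma)}$ is
$\gamma^2$. Thus $F$ is an increasing bijection of $[0,\bar\gamma)$ onto $[-\kappa_*,\infty)$, where
$\kappa_*=-F(0)$ is the Hardy constant. It vanishes at $|\mu|$ and has a simple pole at $\bar\gamma$.

\section{Self-improving estimates and a sum rule}

\subsection{A self-improving estimate}
Here $L$ is general. For $j\in\{0,1\}$ put
$$
\eps(r)=\sup_{|x|\ge r}\Lambda(x)\Psi(1/|x|),\qquad M_j(r)=\int_{|z|<r}|z|^j|\varphi(z)|dz,
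$$
$$
S_j(r)=g(r)r^{-j}M_j(r)+\int_{|z|>r}g(|z|)|\varphi(z)|dz,
$$
and write $M=M_0$, $S=S_0$. Note that $S_j(2r)\asymp S_j(r)$ and $S(r)=\int g(r\vee|z|)|\varphi(z)|dz$.

\begin{lemma}\label{lem:self}
There is $\eps_0=\eps_0(L)>0$ with the following property. Suppose that $\lim_{r\to\infty}\eps(r)<\eps_0$,
and that a solution $\varphi$ is bounded in $\Omega$ and satisfies, for large $r=|x|$,
\begin{equation}\label{eq:hyp}
|\varphi(x)|\lesssim\Lambda(x)\big(S_j(r)+\Psi(1/r)\sup\nolimits_{\cA_r}|\varphi|\big).
\end{equation}
Then, for large $r=|x|$,
\begin{gather*}
|\varphi(x)|\lesssim\Lambda(x)g(r)r^{-j}M_j(r),\qquad M_j(2r)-M_j(r)\lesssim\eps(r)M_j(r),\\
\int_{|z|>r}g(|z|)|\varphi(z)|dz\lesssim\eps(r)g(r)r^{-j}M_j(r).
\end{gather*}
\end{lemma}

\begin{proof}
Let $a(r)=\Psi(1/r)\sup_{|x|=r}|\varphi(x)|/S_j(r)$. By doubling, $a(r)=O(r^k)$ with $k=k(L)$. By
\eqref{eq:hyp},
\begin{equation}\label{eq:a}
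a(r)\le c_1\eps(r)\big(1+\sup\nolimits_{[r/4,2r]}a\big).
\end{equation}
Require $2^kc_1\eps_0\le\frac14$ and fix a large $R$. For $s>0$ the number
$a_s=\sup_{r\ge R}a(r)/(1+sr^k)$ is finite, and \eqref{eq:a} gives
$a_s\le\frac14(1+\sup_{[R/4,R]}a+a_s)$. Letting $s\to0$ shows that $a$ is bounded, and then \eqref{eq:a}
gives $\limsup a\le\frac13$. So \eqref{eq:hyp} improves to $|\varphi(x)|\lesssim\Lambda(x)S_j(|x|)$.

Let $\varphi^*(r)=\sup_{|x|\ge r}|\varphi(x)|$. For $|x|=\rho\ge r$, \eqref{eq:g} gives
$\Lambda(x)\lesssim\eps(r)/\bar g(\rho)$ and
$S_j(\rho)\lesssim g(\rho)r^{-j}M_j(r)+\bar g(\rho)\varphi^*(r)$. By the last bound in \eqref{eq:g},
$$
\varphi^*(r)\le c_2\eps(r)\Big(\frac{g(r)}{\bar g(r)}\,r^{-j}M_j(r)+\varphi^*(r)\Big).
$$
If $c_2\eps_0\le\frac12$, the last term can be absorbed. The resulting bound on $\varphi^*$ implies the
second and third claims. In particular $S_j(r)\lesssim g(r)r^{-j}M_j(r)$, which gives the first.
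\end{proof}

\subsection{Frozen operators}
In the rest of this section we use the setting of Section \ref{sec:ext}. We fix $\eta>0$ and consider
bounded $q$ with $\varrho:=q+\kappa_*\ge\eta$. Let $\gamma(q)^2$ be the lowest eigenvalue of $Q_q$, let
$Y_q>0$ be its normalized ground state, and put
$$
\cD_q[v]=Q_q[v]-\gamma(q)^2\|v\|^2\ge0 .
$$
By monotonicity in $q$,
$$
0<\gamma_0:=F^{-1}(\eta-\kappa_*)\le F^{-1}(\inf q)\le\gamma(q)<\bar\gamma .
$$
Fix a smooth $\zeta\ge0$ with $\|\zeta\|=1$, supported in $\{\omega_{d+1}\ge\frac12\}$. Then
$Q_q(v,\zeta)=\la v,\zeta^*\ra$ with $\zeta^*\in\cH$ independent of $q$. Hence $\cD_q[\zeta]\lesssim1$ and
\begin{equation}\label{eq:ratio}
\gamma(q)^2=\la Y_q,\zeta^*\ra/\la Y_q,\zeta\ra .
\end{equation}
It is essential that the constants in the next lemma do not depend on $\sup q$.

\begin{lemma}\label{lem:gap}
We have $\la Y_q,\zeta\ra\gtrsim1$, and $\|m-Y_q\|^2\lesssim\cD_q[m]$ for every $m\in\cV$ with $m\ge0$,
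$\|m\|=1$. Moreover, if $\varrho_*$ is the smaller of $\inf\varrho$ and $\inf\tilde\varrho$, then
\begin{equation}\label{eq:lip}
\cD_q[Y_{\tilde q}]\lesssim\|q-\tilde q\|_\infty^2\,\varrho_*^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma_\delta=\{\omega_{d+1}\ge\delta\}$. Since $\int_0^{2\delta}y^{\alpha-1}dy\lesssim\delta^\alpha$,
the Cauchy--Schwarz inequality along meridians gives
$$
\|v\|^2+\int_{\Sph^{d-1}}v^2\le C\delta^\alpha\|\nabla v\|^2+C_\delta\int_{\Sigma_\delta}v^2d\sigma .
$$
As $\gamma(q)<\bar\gamma$, we can fix $\delta<\frac12$ so small that
\begin{equation}\label{eq:coer}
\|\nabla v\|^2+\|v\|^2+\int_{\Sph^{d-1}}\varrho v^2\lesssim\cD_q[v]+\int_{\Sigma_\delta}v^2d\sigma .
\end{equation}
Write $Y=Y_q$. By \eqref{eq:coer}, $\int_{\Sigma_\delta}Y^2d\sigma\asymp1$. The interior Harnack
inequality gives $Y\asymp1$ on $\Sigma_\delta$, which proves the first claim. The ground state
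representation $\cD_q[m]=\int Y^2|\nabla(m/Y)|^2d\sigma$ and the Poincar\'e inequality on $\Sigma_\delta$
provide a number $s$ with $\int_{\Sigma_\delta}(m-sY)^2d\sigma\lesssim\cD_q[m]$. Since
$\cD_q[m-sY]=\cD_q[m]$, \eqref{eq:coer} gives $\|m-sY\|^2\lesssim\cD_q[m]$. Finally,
$\|m-Y\|\le\sqrt2\,\|m-sY\|$ because $\la m,Y\ra\ge0$.

For \eqref{eq:lip}, let $\tilde Y=Y_{\tilde q}$ and
$$
D=\cD_q[\tilde Y]+\cD_{\tilde q}[Y]=c_\alpha\int_{\Sph^{d-1}}(q-\tilde q)(\tilde Y^2-Y^2).
$$
By \eqref{eq:coer} and the second claim, $\int_{\Sph^{d-1}}(\tilde Y-Y)^2\lesssim D/\varrho_*$. Also,
because $F$ has a simple pole at $\bar\gamma$,
$$
\frac{c_\alpha}2\int_{\Sph^{d-1}}\varrho Y^2=\gamma(q)^2-Q_{q-\varrho/2}[Y]
\le\bar\gamma^2-F^{-1}(\varrho_*/2-\kappa_*)^2\lesssim\frac1{\varrho_*}.
$$
So $\int_{\Sph^{d-1}}Y^2\lesssim\varrho_*^{-2}$, and likewise for $\tilde Y$. Hence
$D\lesssim\|q-\tilde q\|_\infty\varrho_*^{-1}(D/\varrho_*)^{1/2}$.
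\end{proof}

\subsection{The sum rule}
Let $q_t$ be jointly measurable and locally bounded, with $\varrho_t:=\inf q_t+\kappa_*\ge\eta$. Write
$\gamma(t)$, $Y_t$, $\cD_t$ for the objects attached to $q_t$. They are measurable in $t$, since $Y_t$ is
the limit of the normalized iterates $(Q_t+1)^{-k}1$.

\begin{definition}
A \emph{profile} on an interval $I$ is a map $m\in H^1(I;\cH)\cap L^2(I;\cV)$ with $m(t)\ge0$ and
$\|m(t)\|=1$. The \emph{oscillation energy} of the potential on $I$ is
$$
\cE(I)=\inf_m\int_ID_m(t)\,dt,\qquad D_m(t)=\|m'(t)\|^2+\cD_t[m(t)],
$$
where the infimum is over all profiles.
\end{definition}

\begin{lemma}\label{lem:prof}
Let $I=[t_1,t_2]$ and $I'=[t_1,t_2+1]$.
\begin{itemize}
\item[(1)] For every profile $m$ there are a profile $\tilde m$ and a function $P\in H^1(I)$ with
$$
\la\tilde m,\zeta\ra\gtrsim1,\qquad\gamma_0\le P\le\bar\gamma,\qquad
D_{\tilde m}+(P')^2+(P-\gamma)^2\lesssim D_m .
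$$
\item[(2)] With both integrals restricted to $|t-\tau|<1$,
$$
\iint_{I\times I}|\gamma(t)-\gamma(\tau)|^2dt\,d\tau\lesssim\cE(I)\lesssim
\iint_{I'\times I'}\frac{\|q_t-q_\tau\|_\infty^2}{(\varrho_t\wedge\varrho_\tau)^3}\,dt\,d\tau .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $c_1\in(0,1]$ be a lower bound for $\la Y_t,\zeta\ra$, and put $k=(c_1/2-\la m,\zeta\ra)^+$. Then
$|k'|\le\|m'\|$, $k\le\|m-Y_t\|$ and $1\le\|m+k\zeta\|\le2$. By Lemma \ref{lem:gap},
$\tilde m=(m+k\zeta)/\|m+k\zeta\|$ has the required properties. Let $P^2$ be
$\la\tilde m,\zeta^*\ra/\la\tilde m,\zeta\ra$ truncated to $[\gamma_0^2,\bar\gamma^2]$. Then
$|P'|\lesssim\|\tilde m'\|$, and \eqref{eq:ratio} gives $|P-\gamma|\lesssim\|\tilde m-Y_t\|$.

(2) The lower bound follows by comparing $\gamma$ with $P$. For the upper bound, let $m(t)$ be the
normalization of $\int_t^{t+1}Y_\tau d\tau$. This vector has norm $\gtrsim1$, as is seen by pairing with
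$\zeta$. By convexity, $\cD_t[m(t)]\lesssim\int_t^{t+1}\cD_t[Y_\tau]d\tau$. By Lemma \ref{lem:gap},
$$
\|m'(t)\|^2\lesssim\|Y_{t+1}-Y_t\|^2\lesssim\int_t^{t+1}\big(\cD_t[Y_\tau]+\cD_{t+1}[Y_\tau]\big)d\tau .
$$
Now apply \eqref{eq:lip}.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $w\ge0$ satisfy \eqref{eq:ode} on $I=[t_1,t_2]$, where $t_2\ge t_1+2$. Put $u=\|w\|$, $n=w/u$ and
$\lambda=-u'/u$. Suppose that on $I$ we have $u>0$, $C_1^{-1}\le\lambda\le C_1$ and $n\ge C_1^{-1}\zeta$.
Then, with constants that may also depend on $C_1$,
$$
c\int_ID_n-C\ \le\ \Delta:=\log\frac{u(t_1)}{u(t_2)}-\int_I\gamma\ \le\ C\big(1+\cE(I)\big).
$$
\end{lemma}

\begin{proof}
Take $m=w$ in \eqref{eq:ode} and use $\|w'\|^2=(u')^2+u^2\|n'\|^2$. This gives $u''/u=\gamma^2+D_n$, that
is, $\lambda'=\lambda^2-\gamma^2-D_n$. We obtain the sum rule
\begin{equation}\label{eq:sum}
\Delta=\int_I(\lambda-\gamma)=\frac12\log\frac{\lambda(t_2)}{\lambda(t_1)}
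+\int_I\frac{D_n+(\lambda-\gamma)^2}{2\lambda}\,dt,
\end{equation}
which implies the first inequality.

For the second, take any profile and replace it by the profile of Lemma \ref{lem:prof}(1), which we call
$m$. Take $P$ from that lemma, applied to $m$. Then $a:=\la w,m\ra\asymp u$. Let $b=-\la w',m\ra/a$. Since
$\la m,m'\ra=0$ and $w'=u(n'-\lambda n)$, \eqref{eq:ode} gives
\begin{equation}\label{eq:ab}
(\log a)'=-b+f_1,\qquad b'=b^2-\gamma^2-f_2-bf_1,
\end{equation}
where
$$
f_1=\frac ua\la n-m,m'\ra,\qquad f_2=\frac ua\big(\la n',m'\ra-\lambda\la n-m,m'\ra+\cD_t(n,m)\big).
$$
By Lemma \ref{lem:gap}, $\|n-m\|\lesssim D_n^{1/2}+D_m^{1/2}$. Together with the Cauchy--Schwarz
inequality for $\cD_t$, this yields
$$
f_1^2\lesssim D_m,\qquad|f_1|+|f_2|\lesssim R:=D_m+(D_mD_n)^{1/2}.
$$
Put $\beta=b-P$. From $b^2-\gamma^2=\beta^2+2P(b-\gamma)-(P-\gamma)^2$ and \eqref{eq:ab} we get
$$
b-\gamma=\Big(\frac\beta{2P}+\frac{\log P}2\Big)'
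+\frac{\beta(P'/P+f_1)-\beta^2+(P-\gamma)^2+f_2+Pf_1}{2P}.
$$
Since $\beta(P'/P+f_1)-\beta^2\le\frac14(P'/P+f_1)^2$, the last fraction is at most $CR$. Therefore
\begin{equation}\label{eq:loga}
-(\log a)'-\gamma\le\Big(\frac\beta{2P}+\frac{\log P}2\Big)'+CR .
\end{equation}
On a unit subinterval of $I$, $\log a$ changes by $O(1)$. By \eqref{eq:ab}, the integral of $b$ over such
an interval is $O(1+\int_ID_m)$. So $|\beta|\lesssim1+\int_ID_m$ at some point of $[t_1,t_1+1]$ and at
some point of $[t_2-1,t_2]$. Integrating \eqref{eq:loga} between these points gives
$$
\Delta\le C\Big(1+\int_ID_m\Big)+C\Big(\int_ID_m\Big)^{1/2}\Big(\int_ID_n\Big)^{1/2}.
$$
By the first inequality, $\int_ID_n\lesssim\Delta+C$. Hence $\Delta\le C(1+\int_ID_m)$, and it remains to
take the infimum over profiles.
\end{proof}

\section{Decay for potentials dominating the kinetic term}

\subsection{Matching bounds}
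In this section $L$ is any operator satisfying (A1), $\varphi$ is a solution which is bounded in
$\Omega$, and we assume:
\begin{itemize}
\item[\textbf{(A2)}] $V\ge0$ in $\Omega$ and $\lim_{r\to\infty}\eps(r)<\eps_0$.
\end{itemize}
By \eqref{eq:Lambda}, this holds if $\liminf V(x)/\Psi(1/|x|)$ is large enough. In the first two regimes
of \cite{KL20} we even have $\eps(r)\to0$. Put
$$
h(r)=\int_{4r_0<|z|<r}\Lambda(z)\nu(z)\,dz .
$$
By \eqref{eq:g}, $h'(r)\lesssim\eps(r)/r$.

\begin{theorem}\label{thm:fact}
For large $|x|$ we have $|\varphi(x)|\lesssim\Lambda(x)\nu(x)M(|x|)$, and $M\lesssim e^{Ch}$. If
$\varphi$ is positive, then
$$
\varphi(x)\asymp\Lambda(x)\nu(x)M(|x|),\qquad e^{ch}\lesssim M\lesssim e^{Ch}.
$$
In that case the properties $\varphi\asymp\Lambda\nu$, $\varphi\in L^1$ and $h(\infty)<\infty$ are
equivalent.
\end{theorem}

\begin{proof}
By \eqref{eq:far} and \eqref{eq:dec}, \eqref{eq:hyp} holds with $j=0$. Lemma \ref{lem:self} gives the
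upper bound on $\varphi$ and $M(r)\lesssim M(r/2)$. The lower bound is then \eqref{eq:low} with
$\delta=\frac12$. Integrating these bounds over spheres we get $M'\le CMh'$ and, for positive $\varphi$,
$M'\ge cMh'$.
\end{proof}

\subsection{Exact rates}
Call a function $f$, positive near infinity, \emph{slowly oscillating} if $f(x+z)/f(x)\to1$ as
$|x|\to\infty$ and $|z|/|x|\to0$. We also use the condition
\begin{equation}\label{eq:hol}
|\nu(x+z)-\nu(x)|\lesssim\nu(x)\,(|z|/|x|)^\theta,\qquad|z|\le|x|/2,\ |x|\text{ large},
\end{equation}
for some $\theta\in(0,1]$. Let $I(r)=\int_{|z|<r}\varphi$.

\begin{theorem}\label{thm:exact}
Suppose that $\eps(r)\to0$.
\begin{itemize}
\item[(1)] If $\nu$ is slowly oscillating, then
$\varphi(x)=\Lambda(x)\nu(x)\big(I(|x|)+o(M(|x|))\big)$. If $V$ is slowly oscillating, then
$\Lambda(x)V(x)\to1$.
\item[(2)] If $\nu$ or $V$ is slowly oscillating and $h(\infty)=\infty$, then
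$\log M\le(1+o(1))h$, with equality for positive $\varphi$. Thus positive solutions satisfy
$$
\varphi(x)\asymp\Lambda(x)\nu(x)\,e^{(1+o(1))h(|x|)} .
$$
\item[(3)] Suppose that \eqref{eq:hol} holds, that $K=\nu/V$ is $C^2$ near infinity with
$|\nabla^iK|\lesssim|x|^{-i}K$ for $i=1,2$, and that $\int^\infty\eps(r)^2\,dr/r<\infty$. Then, with
$h_V$ as in \eqref{eq:KL} and $R$ large, the limit
$$
\lim_{|x|\to\infty}\varphi(x)\,\frac{V(x)}{\nu(x)}\,e^{-h_V(|x|)}
$$
exists and is finite. It is positive if $\varphi$ is positive.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r=|x|$ be large. By \eqref{eq:dec} and Lemma \ref{lem:self},
\begin{equation}\label{eq:main}
\varphi(x)=\int_{|z|\le r/4}\varphi(z)\,G_x[\nu(\cdot-z)]\,dz+O\big(\eps(r/4)\Lambda(x)g(r)M(r)\big).
\end{equation}
For $\xi\in B_x$, apply the strong Markov property at $\tau_{B_\xi}$ and \eqref{eq:exit}. This gives
$\Lambda^*(x)\le\sup_{B_x}\Lambda+C\eps(r/2)\Lambda^*(x)$, so
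$\Psi(1/r)\Lambda^*(x)\lesssim\eps(r/2)$. Since $M(2r)/M(r)\to1$, we can choose $\delta=\delta(r)\to0$ so
slowly that $\delta^{-2}\eps(r/2)\to0$ and $M(\delta r)/M(2r)\to1$. Then \eqref{eq:small} and
\eqref{eq:main} give
\begin{equation}\label{eq:main2}
G_x^\delta1\sim\Lambda(x),\qquad
\varphi(x)=\int_{|z|<\delta r}\varphi(z)\,G^\delta_x[\nu(\cdot-z)]\,dz+o\big(\Lambda(x)g(r)M(r)\big).
\end{equation}

(1) The first claim is immediate from \eqref{eq:main2}. The second follows from \eqref{eq:exit} and
$1=\ex^xe_+(\tau)+G_x^\delta V$.

(2) If $\nu$ is slowly oscillating, integrate (1) over spheres. Suppose instead that $V$ is slowly
oscillating. On the annulus $R\le|x|<2R$ use \eqref{eq:main2} with the fixed radius $\delta(R)R$. Cut the
annulus into cells $E$ which are uniformly bi-Lipschitz images of cubes of side $\sqrt\delta R$. Within
distance $\delta R$ of $E$ we have $V=(1+o(1))v_E$ for a constant $v_E$. Replacing $V$ by $v_E$ changes
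$G_x^\delta f$ by $o(\sup|f|/v_E)$, the supremum being taken over $B(x,\delta R)$. After this
replacement, $G^\delta_x$ is a convolution with a measure on $B(0,\delta R)$ which is independent of
$x\in E$ and has mass $(1+o(1))/v_E$. For $|\xi|,|z|<\delta R$,
$$
\int_E\nu(x+\xi-z)\,dx=\int_E\nu+O\big(\sqrt\delta\,g(R)|E|\big)=(1+o(1))\int_E\nu .
$$
Hence $\int_E|\varphi|\le(1+o(1))M(R)\int_E\Lambda\nu$, with equality for positive $\varphi$. Summing
over the cells gives
$$
M(2R)/M(R)-1\le(1+o(1))\big(h(2R)-h(R)\big),
$$
again with equality for positive $\varphi$. The right side tends to zero, so we may take logarithms and
sum over dyadic $R$.

(3) Let $\chi$ be a smooth cut-off at scale $r$, equal to $1$ on $B_x$ and supported in $B(x,3r/4)$.
Dynkin's formula for $\chi K$, with \eqref{eq:Lf} and \eqref{eq:exit}, gives
$G_x\nu=K(x)(1+O(\eps(r)))$. In particular $K\asymp\Lambda\nu$, and so $h_V'\lesssim\eps(r)/r$. Redefine
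$\eps(\rho)=1$ for $\rho\le R$, and put
$\tilde\eps(r)=\sum_{i\ge0}2^{-i\theta}\eps(2^{-i}r)$. Lemma \ref{lem:self} gives
$\int_{|z|<r}(|z|/r)^\theta|\varphi|\lesssim\tilde\eps(r)M(r)$. Thus \eqref{eq:main} and \eqref{eq:hol}
imply
\begin{equation}\label{eq:K}
\varphi(x)=K(x)\big(I(r)+O(\tilde\eps(r)M(r))\big).
\end{equation}
We have $\tilde\eps\to0$, and by Minkowski's inequality $\tilde\eps\in L^2((R,\infty),dr/r)$. Hence
$\tilde\eps h_V'$ is integrable. Integrating \eqref{eq:K} over spheres gives first
$M'\le(1+C\tilde\eps)h_V'M$, so that $M\lesssim e^{h_V}$, and then
$(Ie^{-h_V})'=O(\tilde\eps h_V')$. So $Ie^{-h_V}$ converges, and \eqref{eq:K} gives the limit. For
positive $\varphi$ we have $I=M$ and $(\log M-h_V)'=O(\tilde\eps h_V')$, so the limit is positive.
\end{proof}

The next theorem improves \cite[Thm.~4.2(1)]{KL20}. Theorem \ref{thm:lift} shows that the gain $1/|x|$
is optimal.

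\begin{theorem}\label{thm:odd}
Suppose that \eqref{eq:hol} holds with $\theta=1$, and that $\varphi$ is antisymmetric with respect to a
hyperplane through the origin. Then, for large $|x|$,
$$
|\varphi(x)|\lesssim\frac{\Lambda(x)\nu(x)}{|x|}\,e^{Ch(|x|)} .
$$
\end{theorem}

\begin{proof}
For $\xi\in B_x$, antisymmetry gives
$$
\int_{|z|\le r/4}\nu(\xi-z)\varphi(z)dz=\int_{|z|\le r/4}\big(\nu(\xi-z)-\nu(\xi)\big)\varphi(z)dz
=O\big(g(r)M_1(r)/r\big).
$$
So \eqref{eq:dec} implies \eqref{eq:hyp} with $j=1$. Lemma \ref{lem:self} gives
$|\varphi|\lesssim\Lambda\nu M_1/|x|$, and then $M_1'\le CM_1h'$.
\end{proof}

\section{Decay for fractional Schr\"odinger operators with potentials of either sign}

\subsection{Upper bound}
In this section $L=-(-\Delta)^{\alpha/2}$, and instead of (A2) we assume:
\begin{itemize}
\item[\textbf{(A3)}] $|x|^\alpha V(x)\ge\eta-\kappa_*$ in $\Omega$, for some $\eta>0$.
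\end{itemize}
No upper bound on $V$ at infinity is required. We write $r=|x|$, $t=\log r$, $t_0=\log(2r_0)$, and
$$
\Theta(t)=\int_{t_0}^t\gamma(\tau)\,d\tau,\qquad\cE(t)=\cE([t_0,t]),\qquad
\Phi_\pm(x)=\Lambda(x)\,|x|^{-\frac{d+\alpha}2}e^{\pm\Theta(t)} .
$$
For a solution $\varphi$ let $u(t)=\|w(t)\|$ and $N(r)=\sup\{|U(Z)|:r/4\le|Z|\le2r\}$. We call $\varphi$
\emph{recessive} if $u$ is bounded at infinity.

\begin{lemma}\label{lem:point}
For every solution and $r=|x|>8r_0$,
\begin{equation}\label{eq:N}
N(r)\lesssim r^\alpha S(r),\qquad N(r)\lesssim r^{-\mu}\max_{|\tau-t|\le\log8}u(\tau),\qquad
|\varphi(x)|\lesssim\Lambda(x)r^{-\alpha}N(r).
\end{equation}
If $\varphi$ is positive, then
\begin{equation}\label{eq:pos}
u(t)\asymp r^{\bar\gamma}S(r),\qquad w(t)\gtrsim u(t)\zeta,\qquad\varphi(x)\asymp\Lambda(x)S(r).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, $|U|$ is a subsolution with boundary coefficient
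$c_\alpha V^-\lesssim|x|^{-\alpha}$. By local boundedness and interior estimates, $N(r)$ is at most a
multiple of the mean of $|U|$ over $\{r/8<|Z|<4r\}$ with weight $y^{1-\alpha}$. Fubini's theorem bounds
this mean by $Cr^\alpha S(r)$, and the Cauchy--Schwarz inequality gives the second bound in \eqref{eq:N}.

By \eqref{eq:dec}, the third bound follows once we show that
$|\nu*\varphi_r(\xi)|\lesssim r^{-\alpha}N(r)$ for $\xi\in B_x$. Let $U_r$ be the extension of
$\varphi_r$. On the cylinder $B(\xi,r/8)\times(0,r/8)$ we have $|U_r|\le2N(r)$, and $U_r$ vanishes on the
base. Rescale to $r/8=1$ and put $k=d/(2-\alpha)$. The function
$$
W(z,y)=|z-\xi|^2+(1+k)y^\alpha-ky^2
$$
solves ${\rm div}(y^{1-\alpha}\nabla W)=0$. It is non-negative on the base and at least $1$ on the rest of
the boundary. The maximum principle gives $|U_r|\le2N(r)W$. In the original scale this means
$|U_r(\xi,y)|\lesssim N(r)(y/r)^\alpha$. As $y\to0$, $y^{-\alpha}U_r(\xi,y)$ tends to a positive multiple
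of $\nu*\varphi_r(\xi)$, and the bound follows.

Let $\varphi$ be positive. The Poisson formula gives $U(Z)\gtrsim r^\alpha S(r)$ for $|Z|=r$, $y\ge r/2$.
With \eqref{eq:N}, this proves the first two claims in \eqref{eq:pos} and the upper bound in the third.
Next,
$$
\int_{B(x,\delta r)}g(r\vee|z|)\varphi(z)dz\lesssim\delta^dr^{-\alpha}N(r)\lesssim\delta^dS(r).
$$
Fix $\delta$ so that the left side is at most $S(r)/2$. Then \eqref{eq:low} and \eqref{eq:small} give
$\varphi(x)\gtrsim\Lambda(x)S(r)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every recessive solution, of any sign, satisfies $|\varphi(x)|\lesssim\Phi_-(x)$ for large $|x|$. A
solution is recessive in each of the following cases:
\begin{itemize}
\item[(i)] $\varphi\in L^p$ with $1\le p<\infty$ and $p(d-\alpha)\le2d$; in particular, $\varphi\in L^2$;
\item[(ii)] $\varphi\in L^p$ with $1\le p<\infty$, and $V\ge0$ in $\Omega$;
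\item[(iii)] $\varphi$ is bounded and $\inf_\Omega|x|^\alpha V(x)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $J=\la w',w\ra=\frac12(u^2)'$. By \eqref{eq:ode},
\begin{equation}\label{eq:J}
J'=\|w'\|^2+Q_t[w]\ge\|w'\|^2+\gamma^2u^2\ge2\gamma|J| .
\end{equation}
If $J$ is positive at some point, then $J\gtrsim e^{2\Theta}$ from there on. So $u\gtrsim e^\Theta$ for
large $t$, $\varphi$ is not recessive, and \eqref{eq:N} gives
\begin{equation}\label{eq:grow}
r^\alpha S(r)\gtrsim e^{\Theta(t)-\mu t}.
\end{equation}
By H\"older's inequality, $r^\alpha S(r)\lesssim r^{-d/p}\|\varphi\|_p$ for $1\le p\le\infty$. This
contradicts \eqref{eq:grow} in all three cases. Indeed, in (i) we have $\mu\le d/p$ and
$\Theta\to\infty$, in (ii) we have $\gamma\ge|\mu|$, and in (iii) we have $\inf\gamma>|\mu|$.

Otherwise $J\le0$ everywhere, so $u$ is non-increasing and $\varphi$ is recessive. Now \eqref{eq:J} gives
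$|J|\lesssim e^{-2\Theta}$ and $\int^\infty u^2<\infty$. Hence
$u(t)^2=2\int_t^\infty|J|\lesssim e^{-2\Theta(t)}$, and \eqref{eq:N} completes the proof.
\end{proof}

\subsection{Two-sided bounds}

\begin{theorem}\label{thm:main}
Let (A3) hold. There are $c,C>0$, depending only on $d,\alpha,\eta$, such that every positive solution
satisfies, for large $|x|$,
\begin{align*}
\Phi_-(x)\,e^{-C\cE(t)}&\lesssim\varphi(x)\lesssim\Phi_-(x)\,e^{-c\,\cE(t)}&&\text{if $\varphi$ is recessive},\\
\Phi_+(x)\,e^{c\,\cE(t)}&\lesssim\varphi(x)\lesssim\Phi_+(x)\,e^{C\cE(t)}&&\text{otherwise}.
\end{align*}
In particular, $\varphi\asymp\Phi_-$, respectively $\varphi\asymp\Phi_+$, holds at infinity if and only
if $\sup_t\cE(t)<\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:pos}, $\varphi(x)\asymp\Lambda(x)r^{-\bar\gamma}u(t)$ and $u(t+\tau)\asymp u(t)$ for
$|\tau|\le1$. Since $u^2$ is convex, $2|J(t)|\le\max u(t\pm1)^2\le c_1u(t)^2$.

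If $\varphi$ is recessive, then $J\le0$, and \eqref{eq:J} gives
$|J(t)|\ge\gamma_0^2\int_t^{t+1}u^2\ge c_2u(t)^2$. Here $c_1,c_2$ depend only on $d,\alpha,\eta$. Thus
Lemma \ref{lem:sum} applies on $[t_1,t]$, for a fixed large $t_1$, and gives
$$
c\int_{t_1}^tD_n-O(1)\le-\log u(t)-\Theta(t)\le C\cE([t_1,t])+O(1).
$$
By restriction, $\cE([t_1,t])\le\cE(t)$. Since $n$ is a profile on $[t_0,t]$, also
$\cE(t)\le\int_{t_1}^tD_n+O(1)$. This proves the first estimate.

If $\varphi$ is not recessive, then $J>0$ eventually, and $J(t)\ge\gamma_0^2\int_{t-1}^tu^2\ge c_2u(t)^2$
for large $t$. Equation \eqref{eq:ode} and the energy $\cE$ are invariant under reversal of $t$. Lemma
\ref{lem:sum}, applied to $w(-\,\cdot)$, gives the same bounds for $\log u(t)-\Theta(t)$.
\end{proof}

For regular potentials the criterion becomes explicit. Let $\varrho(x)=|x|^\alpha V(x)+\kappa_*$.

\begin{corollary}\label{cor:expl}
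Suppose that $\varrho(x)\asymp\varrho(x')$ whenever $r_0<|x|\le|x'|\le e|x|$, and that
\begin{equation}\label{eq:osc}
\iint_{t,\tau>t_0,\ |t-\tau|<1}\frac{\|q_t-q_\tau\|_\infty^2}{\varrho_t^3}\,dt\,d\tau<\infty .
\end{equation}
Then every positive solution satisfies, with the minus sign exactly in the recessive case,
\begin{equation}\label{eq:wkb}
\varphi(x)\asymp\frac{|x|^{-(d-\alpha)/2}}{\varrho(x)}\,\exp\Big(\mp\int_{t_0}^{\log|x|}\gamma(t)\,dt\Big).
\end{equation}
If $V$ is radial, then $\gamma(t)=F^{-1}(q_t)$, and \eqref{eq:osc} holds whenever $q_t$ is monotone. If
$V$ is radial and $q_t$ is bounded, then \eqref{eq:osc} is also necessary for \eqref{eq:wkb}, and
$$
1+\cE(T)\asymp1+\iint_{t_0<t,\tau<T,\ |t-\tau|<1}|q_t-q_\tau|^2\,dt\,d\tau .
$$
\end{corollary}

\begin{proof}
By \eqref{eq:Lambda}, $\Lambda(x)\asymp|x|^\alpha/\varrho(x)$. So \eqref{eq:wkb} follows from Theorem
\ref{thm:main} and Lemma \ref{lem:prof}(2). For radial $V$ the integrand in \eqref{eq:osc} is
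$\lesssim|1/\varrho_t-1/\varrho_\tau|$, so the integral is at most a multiple of the total variation of
$1/\varrho_t$. If $q_t$ is radial and bounded, then $|q_t-q_\tau|\lesssim|\gamma(t)-\gamma(\tau)|$, and
the two bounds in Lemma \ref{lem:prof}(2) are comparable up to an additive constant.
\end{proof}

\subsection{Antisymmetric solutions}
We use a partial form of Bochner's relation. Write $x=(x_1,x')$, and for $(z,x')\in\R^3\times\R^{d-1}$ put
$$
\tilde V(z,x')=V(|z|,x'),\qquad\tilde\varphi(z,x')=\varphi(|z|,x')/|z| .
$$
In this subsection (A3) is required only of $\tilde V$, with the Hardy constant of $\R^{d+2}$.

\begin{theorem}\label{thm:lift}
Let $V$ be even in $x_1$, and let $\varphi$ be a solution which is odd in $x_1$ and non-negative for
$x_1>0$. Then $\tilde\varphi$ is a positive solution for $\tilde V$ in $\R^{d+2}$. Hence
$\varphi(x)/x_1$ obeys Theorem \ref{thm:main} and Corollary \ref{cor:expl}, with all quantities computed
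for $\tilde V$ in dimension $d+2$. Each of the conditions (i)--(iii) on $\varphi$ makes $\tilde\varphi$
recessive. If $\varphi$ is bounded, $V$ is slowly oscillating and $V\asymp|x|^{-\beta}$ with
$\beta<\alpha$, then, for a constant $c_\varphi>0$,
$$
\varphi(x)=(c_\varphi+o(1))\,\frac{x_1}{|x|^{d+2+\alpha}\,V(x)},\qquad|x|\to\infty .
$$
\end{theorem}

\begin{proof}
Let $\Xi$ be a test function on $\R^{d+2}$, radial in $z$, and regard it also as an even function of
$x_1$. We have
$$
\Delta_{\R^d}(x_1\Xi)=x_1\Big(\partial_1^2+\frac2{x_1}\partial_1+\Delta_{x'}\Big)\Xi
=x_1\Delta_{\R^{d+2}}\Xi .
$$
So multiplication by $x_1$ intertwines the two heat semigroups and, by subordination, the two fractional
Laplacians. Also, $\int_{\R^{d+2}}\tilde\varphi\,\Xi=2\pi\int_{\R^d}\varphi\,x_1\Xi$. Since
$\tilde\varphi$ and $\tilde V$ are radial in $z$, it suffices to test against such $\Xi$. Thus
$\tilde\varphi$ is a distributional solution. Its tail function satisfies
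$$
\tilde S(r)=2\pi\int(r\vee|x|)^{-d-2-\alpha}|x_1\varphi(x)|\,dx\le2\pi S(r)/r .
$$
In dimension $d+2$ the number $\mu$ becomes $\mu+1$. So \eqref{eq:grow} for $\tilde\varphi$ implies
$r^\alpha S(r)\gtrsim e^{\tilde\Theta(t)-\mu t}$, which is excluded by (i)--(iii) as before. If $\varphi$
is bounded, then by \eqref{eq:N} so is $\tilde\varphi$ near infinity. The last claim now follows from
Theorems \ref{thm:fact} and \ref{thm:exact}(1) in dimension $d+2$, where $\tilde h(\infty)<\infty$.
\end{proof}

\section{Specific cases and decay mechanisms}

\subsection{Isotropic fractional Schr\"odinger operators}
Let $L=-(-\Delta)^{\alpha/2}$. By \eqref{eq:F} there are convergent expansions
$$
F^{-1}(q)=\bar\gamma-\sum_{j\ge1}b_jq^{-j}\quad(q\text{ large}),\qquad
F^{-1}(q)=\mu+\sum_{j\ge1}a_jq^j\quad(|q|\text{ small},\ d>\alpha),
$$
with $b_1=\int_{\Sph^{d-1}}\nu$. The following theorem gives matching bounds throughout the logarithmic
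scale considered in \cite[Thm.~6.2]{KL20}, and also for negative coupling.

\begin{theorem}\label{thm:log}
Let $V(x)=\kappa|x|^{-\alpha}(\log|x|)^\delta$ for large $|x|$. Let $\varphi$ be a positive recessive
solution, and put $t=\log|x|$.
\begin{itemize}
\item[(1)] If $\delta>0$ and $\kappa>0$, then
$$
\varphi(x)\asymp|x|^{-d}\,t^{-\delta}\exp\Big(\sum_{1\le j\le1/\delta}b_j\kappa^{-j}\int_1^t\tau^{-j\delta}d\tau\Big).
$$
In particular, $\varphi(x)\asymp|x|^{-d}(\log|x|)^{b_1/\kappa-1}$ when $\delta=1$.
\item[(2)] If $\delta=0$ and $\kappa>-\kappa_*$, then $\varphi(x)\asymp|x|^{-\mu-F^{-1}(\kappa)}$.
\item[(3)] If $\delta<0$, $d>\alpha$ and $\kappa\in\R$, then
$$
\varphi(x)\asymp|x|^{\alpha-d}\exp\Big(-\sum_{1\le j\le1/|\delta|}a_j\kappa^j\int_1^t\tau^{j\delta}d\tau\Big).
$$
\end{itemize}
\end{theorem}

\begin{proof}
The function $q_t=\kappa t^\delta$ is monotone, and (A3) holds for large $r_0$. Insert the expansions in
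\eqref{eq:wkb}. The omitted terms are integrable in $t$.
\end{proof}

\begin{example}\label{ex:half}
For $d=\alpha=1$ we have $F(\gamma)=\gamma\tan(\pi\gamma/2)$, so $b_1=2/\pi$ and $b_2=-4/\pi^2$. For
$V=|x|^{-1}(\log|x|)^{1/2}$, Theorem \ref{thm:log} gives
$$
\varphi(x)\asymp\frac{\nu(x)}{V(x)}\,e^{h_V(|x|)}\,(\log|x|)^{-4/\pi^2}.
$$
Hence \eqref{eq:KL} does not hold with $c_1=c_2$. Here $\eps(r)\asymp(\log r)^{-1/2}$, so the power $2$
in Theorem \ref{thm:exact}(3) cannot be increased.
\end{example}

\begin{remark}
Such examples are realized on all of $\R^d$. Let $V\ge0$ be bounded in $\Omega$, and put
$\chi=\1_{B(0,r_0)}$, $W=V\1_\Omega+\chi$ and
$\varphi(x)=\ex^x\int_0^\infty e^{-\int_0^tW(X_s)ds}\chi(X_t)dt$. Then $\varphi$ is continuous,
$0<\varphi\le1$, and $(-L+W-\chi/\varphi)\varphi=0$ on $\R^d$. The potential $W-\chi/\varphi$ is bounded
and equals $V$ in $\Omega$. Under (iii), $\varphi$ is recessive and, by Theorem \ref{thm:upper}, belongs
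to $L^p$ for large $p$.
\end{remark}

\subsection{Anisotropic and layered operators}
Let $A=0$ and $\nu(x)=a(x/|x|)|x|^{-d-\alpha}$ with a measurable even function $a\asymp1$. Let $V$ be as
in Theorem \ref{thm:log}(1), with $\delta\le1$, and put $b=\int_{\Sph^{d-1}}a$. By Theorem
\ref{thm:exact}, bounded positive solutions satisfy
$$
\varphi(x)\asymp|x|^{-d}\,t^{-\delta}\exp\Big(\Big(\frac b\kappa+o(1)\Big)\int_1^t\tau^{-\delta}d\tau\Big).
$$
If $a\in C^2$ and $\delta>\frac12$, the term $o(1)$ can be deleted.

For layered operators, $\nu(x)\asymp|x|^{-d-\beta}$ at infinity with $\beta>2$, and
$\Psi(1/r)\asymp r^{-2}$ for $r\ge1$. So $h$ is always bounded. Theorem \ref{thm:fact} gives
$\varphi\asymp\Lambda\nu$ for bounded positive solutions whenever $V\ge\kappa|x|^{-2}$ with $\kappa$
large. If also $V\asymp|x|^{-2}$, the lower bound of \cite[Thm.~6.4(2)]{KL20} is therefore exact.

\subsection{Decay mechanisms}
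The three factors in \eqref{eq:intro} have distinct origins. The lifetime $\Lambda$ accounts for the
potential near $x$. The integral $\Theta$ adds up the cost of crossing the scales between $x$ and the
origin, each scale being treated as if the potential were homogeneous. For large radial $q_t$, the
leading term of $\bar\gamma t-\Theta(t)$ is $h_V$, which explains the exponential in \eqref{eq:KL}.
Finally, $\cE$ is the cost of adjusting the angular profile when the potential changes from one scale to
the next.

The last effect can be large. Let $q_t=\kappa+t^{-s}\sin t$ with $\kappa,s>0$. By Corollary
\ref{cor:expl}, the frozen rate \eqref{eq:wkb} is attained exactly when $s>\frac12$. For $s=\frac12$,
positive recessive solutions are smaller by a factor between two negative powers of $\log|x|$. If $q_t$
is radial, positive, bounded, periodic and non-constant, then $\cE(t)\asymp t$, and they are smaller by a
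power of $|x|$. Consequently no formula
$\varphi\asymp|x|^{-\mu}\exp(-\int^{\log|x|}f(q_t)dt)$ holds for all bounded radial $q_t$: constant
$q_t$ forces $f=F^{-1}$, and periodic $q_t$ rules this choice out.

\begin{thebibliography}{CKSV}

\bibitem[Ah]{Ah} L. Ahlfors, Untersuchungen zur Theorie der konformen Abbildung und der ganzen
Funktionen, \emph{Acta Soc. Sci. Fenn. (N.S.) A} \textbf{1}, no. 9 (1930).

\bibitem[ACF]{ACF} H.W. Alt, L. Caffarelli, A. Friedman, Variational problems with two phases and their
free boundaries, \emph{Trans. Amer. Math. Soc.} \textbf{282} (1984), 431--461.

\bibitem[AL]{AL} G. Ascione, J. L\H orinczi, Potentials for non-local Schr\"odinger operators with zero
eigenvalues, arXiv:2005.13881.

\bibitem[BB]{BB} K. Bogdan, T. Byczkowski, Potential theory for the $\alpha$-stable Schr\"odinger
operator on bounded Lipschitz domains, \emph{Studia Math.} \textbf{133} (1999), 53--92.

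\bibitem[BGJP]{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski, D. Pilarczyk, Fractional Laplacian with Hardy
potential, \emph{Comm. Partial Differential Equations} \textbf{44} (2019), 20--50.

\bibitem[BKK]{BKK} K. Bogdan, T. Kumagai, M. Kwa\'snicki, Boundary Harnack inequality for Markov
processes with jumps, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 477--517.

\bibitem[CS]{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian,
\emph{Comm. Partial Differential Equations} \textbf{32} (2007), 1245--1260.

\bibitem[Ca]{Ca} T. Carleman, Sur une in\'egalit\'e diff\'erentielle dans la th\'eorie des fonctions
analytiques, \emph{C. R. Acad. Sci. Paris} \textbf{196} (1933), 995--997.

\bibitem[CMS]{CMS} R. Carmona, W.C. Masters, B. Simon, Relativistic Schr\"odinger operators: asymptotic
behavior of the eigenfunctions, \emph{J. Funct. Anal.} \textbf{91} (1990), 117--142.

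\bibitem[CKSV]{CKSV} S. Cho, P. Kim, R. Song, Z. Vondra\v cek, Factorization and estimates of Dirichlet
heat kernels for non-local operators with critical killings, \emph{J. Math. Pures Appl.} \textbf{143}
(2020), 208--256.

\bibitem[ChS]{ChS} S. Cho, R. Song, Fractional Laplacian with supercritical killings, arXiv:2403.03298.

\bibitem[DPY]{DPY} Y. Deng, S. Peng, X. Yang, Existence and decays of solutions for fractional
Schr\"odinger equations with decaying potentials, arXiv:2302.05848.

\bibitem[FF1]{FF14} M.M. Fall, V. Felli, Unique continuation property and local asymptotics of solutions
to fractional elliptic equations, \emph{Comm. Partial Differential Equations} \textbf{39} (2014),
354--397.

\bibitem[FF2]{FF15} M.M. Fall, V. Felli, Unique continuation properties for relativistic Schr\"odinger
operators with a singular potential, arXiv:1312.6516.

\bibitem[HW]{HW} P. Hartman, A. Wintner, Asymptotic integrations of linear differential equations,
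\emph{Amer. J. Math.} \textbf{77} (1955), 45--86.

\bibitem[JW]{JW} T. Jakubowski, J. Wang, Heat kernel estimates of fractional Schr\"odinger operators with
negative Hardy potential, \emph{Potential Anal.} \textbf{53} (2020), 997--1024.

\bibitem[JLX]{JLX} T. Jin, Y.Y. Li, J. Xiong, On a fractional Nirenberg problem, part I: blow up analysis
and compactness of solutions, \emph{J. Eur. Math. Soc.} \textbf{16} (2014), 1111--1171.

\bibitem[KK]{KK} K. Kaleta, T. Kulczycki, Intrinsic ultracontractivity for Schr\"odinger operators based
on fractional Laplacians, \emph{Potential Anal.} \textbf{33} (2010), 313--339.

\bibitem[KL1]{KL17} K. Kaleta, J. L\H orinczi, Fall-off of eigenfunctions for non-local Schr\"odinger
operators with decaying potentials, \emph{Potential Anal.} \textbf{46} (2017), 647--688.

\bibitem[KL2]{KL20} K. Kaleta, J. L\H orinczi, Zero-energy bound state decay for non-local Schr\"odinger
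operators, \emph{Comm. Math. Phys.} \textbf{374} (2020), 2151--2191; arXiv:1804.04245.

\bibitem[KS]{KS} R. Killip, B. Simon, Sum rules for Jacobi matrices and their applications to spectral
theory, \emph{Ann. of Math.} \textbf{158} (2003), 253--321.

\bibitem[Pr]{Pr} W.E. Pruitt, The growth of random walks and L\'evy processes, \emph{Ann. Probab.}
\textbf{9} (1981), 948--956.

\bibitem[Sch]{Sch} R.L. Schilling, Growth and H\"older conditions for the sample paths of Feller
processes, \emph{Probab. Theory Related Fields} \textbf{112} (1998), 565--611.

\bibitem[Si]{Si} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace
operator, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007), 67--112.

\bibitem[W]{W} S.E. Warschawski, On conformal mapping of infinite strips, \emph{Trans. Amer. Math. Soc.}
\textbf{51} (1942), 280--335.

\end{thebibliography}
\end{document}
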